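\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title[The Coifman--Fefferman inequality for rough operators]{A short proof of the Coifman--Fefferman inequality for rough singular integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a rough homogeneous singular integral with $\Omega\in L^\infty(\Sph)$, or the Bochner--Riesz multiplier at the critical index. We give a short, self-contained proof of the inequality $\|Tf\|_{L^p(w)}\le c\,[w]_{A_\infty}^2\|Mf\|_{L^p(w)}$, which Li, P\'erez, Rivera-R\'ios and Roncal established for $1\le p<\infty$. One argument covers both operators and all $0<p<\infty$. It does not use sparse domination, and it does not assume the weak type $(1,1)$ theorems of Christ and Seeger, which are recovered along the way for these operators. The main step is an $L^2$ estimate proved with Plancherel's theorem and the Cauchy--Schwarz inequality.
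\end{abstract}

\maketitle

\section{Introduction and main results}

A basic principle of weighted theory says that a singular integral is no larger, in norm, than the Hardy--Littlewood maximal function $M$. For Calder\'on--Zygmund operators it was made precise by R. R. Coifman and C. Fefferman \cite{CF}, who showed that
\[
\int_{\R^n}|Tf|^p\,w\,dx\le c\int_{\R^n}(Mf)^p\,w\,dx,\qquad 0<p<\infty,\quad w\in A_\infty .
\]
Their proof depends on the smoothness of the kernel. We are concerned with two operators for which that smoothness is missing. One is
\[
T_\Omega f(x)=\mathrm{p.v.}\int_{\R^n}\frac{\Omega(y/|y|)}{|y|^n}f(x-y)\,dy,
\qquad \Omega\in L^\infty(\Sph),\quad \int_{\Sph}\Omega\,d\sigma=0 .
\]
The other is the Bochner--Riesz operator $B_{(n-1)/2}$, whose multiplier is $(1-|\xi|^2)_+^{(n-1)/2}$. We set $C_T=\|\Omega\|_{L^\infty}$ in the first case and $C_T=1$ in the second.

Let $T_{\varepsilon,R}$ be the operator obtained by restricting the convolution kernel of $T$ to $\varepsilon<|y|<R$. We say that $Tf$ \emph{is defined} if it is the a.e.\ limit of a sequence of truncations $T_{\varepsilon,R}f$ with $\varepsilon\to0$ and $R\to\infty$. This includes every smooth function for which the principal value exists and, as is classical, every $f\in L^r$ with $1<r<\infty$.

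\begin{Theorem}\label{Thm:CF}
Let $T$ be $T_\Omega$ or $B_{(n-1)/2}$, let $0<p<\infty$ and let $w\in A_\infty$. Then
\[
\|Tf\|_{L^p(w)}\le c_{n,p}\,C_T\,[w]_{A_\infty}^2\,\|Mf\|_{L^p(w)}
\]
for every locally integrable $f$ such that $Tf$ is defined. For $p\ge1$ one can take $c_{n,p}=c_np^2$.
\end{Theorem}

For $1\le p<\infty$ this inequality is due to K. Li, C. P\'erez, I. P. Rivera-R\'ios and L. Roncal \cite[Theorem 1.1]{LPRR}. They reach $p<1$ by extrapolation, without an explicit constant. For $T_\Omega$, bounds in that range in terms of $C_q$ constants were later found in \cite{CLRT}. The conjecture in \cite{LPRR} that the dependence on $[w]_{A_\infty}$ is linear is not addressed here.

The proofs known to us have three layers. The first is the microlocal decomposition of A. Seeger \cite{S} for $T_\Omega$, and the separate oscillatory integral estimates of M. Christ \cite{C} for $B_{(n-1)/2}$. The second is a sparse domination theorem built on them, due to J. M. Conde-Alonso, A. Culiuc, F. Di Plinio and Y. Ou \cite{CCDO}; A. K. Lerner \cite{Le} gave another proof for $T_\Omega$, again based on Seeger's lemmas. The third is a weighted estimate for sparse forms. The Fourier transform approach of \cite{DHL} avoids the first layer, but it gives $M_{1+\varepsilon}$ in place of $M$. Seeger's decomposition is still the basis of recent endpoint results such as \cite{La,Wu,CLW}.

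Our argument also yields, in a few more lines, the two-weight inequality of \cite{LPRR}. As explained there, it contains the estimate $\|Tf\|_{L^p(w)}\le c\|f\|_{L^p(M^{\lfloor p\rfloor+1}w)}$ conjectured by P\'erez. The notation is recalled in Section \ref{sec:two}.

\begin{Corollary}\label{Cor:two}
Let $T$ be as above, let $1<p<\infty$ and let $A$ be a Young function. For every weight $w$ and every $f\in C_c^\infty(\R^n)$,
\[
\|Tf\|_{L^p(w)}\le c_nC_T\,(p')^2\,\|M_{\bar A}\|_{L^{p'}}\,\|f\|_{L^p(M_{A_p}w)} .
\]
\end{Corollary}

Let us describe the two simplifications and say what is borrowed. The first is the proof of Lemma \ref{Lem:L2}, an $L^2$ bound for the bad part of a Calder\'on--Zygmund decomposition. We split the kernel into narrow sectors, bound each sector by size alone, and use that only a few sectors matter at a given frequency. These ideas are Seeger's \cite[Lemma 2.1]{S}, and the use of $L^2$ for the bad part goes back to \cite{F,C,CR}. Seeger removes the other sectors with directional Fourier multipliers, and must then estimate the resulting kernels in $L^1$ \cite[Lemma 2.2]{S}. We observe that these sectors can be estimated in $L^2$ too, from a pointwise bound on their Fourier transforms. No multipliers are then needed. Moreover, the oscillation of the Bochner--Riesz kernel merely shifts one variable, so it needs no separate treatment.

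The second is that we stop on $f$ only. We write $Tf$ as a telescoping sum over the level sets of $Mf$. Each term is a sum of local pieces with bounded overlap, whose $L^q$ norms grow at most like $q^2$, and one application of the reverse H\"older inequality turns $q^2$ into $[w]_{A_\infty}^2$. The local pieces are modelled on the stopping forms of \cite{CCDO}, and summing interpolated bounds over the gap between scales is also an idea used there. However, we need no dual function, sparse family or Carleson embedding.

Section \ref{sec:prelim} contains the definitions and a reduction to dyadic models. The unweighted estimates are proved in Section \ref{sec:unw}, Theorem \ref{Thm:CF} in Section \ref{sec:main}, and Corollary \ref{Cor:two} in Section \ref{sec:two}. Apart from textbook facts, the only result quoted in the proof of the theorem is Lemma \ref{Lem:RH}.

We write $X\lesssim Y$ if $X\le c_nY$, where $c_n$ depends only on the dimension. Cubes have sides parallel to the axes, $\ell(Q)$ is the side length of $Q$, and $M$ is the uncentered maximal operator over cubes. We put $\langle f\rangle_Q=|Q|^{-1}\int_Qf$ and $\langle f\rangle_{q,Q}=\langle|f|^q\rangle_Q^{1/q}$, with the usual change for $q=\infty$. Norms $\|\cdot\|_q$ are unweighted, and $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$.

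\section{Definitions and preliminary results}\label{sec:prelim}

\subsection{$A_\infty$ weights}
We use the Fujii--Wilson constant
\[
[w]_{A_\infty}=\sup_Q\frac1{w(Q)}\int_QM(w\chi_Q)\,dx\ \ge 1 .
\]

\begin{Lemma}[\cite{HP}]\label{Lem:RH}
There is a dimensional constant $\tau_n$ such that, if $w\in A_\infty$ and $r=1+(\tau_n[w]_{A_\infty})^{-1}$, then $\langle w\rangle_{r,Q}\le2\langle w\rangle_Q$ for all cubes $Q$.
\end{Lemma}

\subsection{Model operators}
Fix $0\le\phi\in C_c^\infty((1/4,1))$ such that $\sum_{j\in\mathbb Z}\phi(2^{-j}t)=1$ for $t>0$. Given $a\in\R$ and $\Omega$ with $\|\Omega\|_{L^\infty}\le1$, set
\[
K_j(t\theta)=\Omega(\theta)\,e^{2\pi iat}\,t^{-n}\phi(2^{-j}t),\qquad t>0,\quad \theta\in\Sph .
\]
A \emph{model operator} is a sum $\T f=\sum_{j\in J}K_j*f$ over a finite set $J\subset\mathbb Z$, in one of the following two cases:
\begin{itemize}
\item[(H)] $a=0$ and $\int_{\Sph}\Omega\,d\sigma=0$;
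\item[(B)] $n\ge2$, $a=\pm1$ and $J\subset\{0,1,2,\dots\}$.
\end{itemize}
The transpose of $\T$ is again a model operator. For a dyadic cube $Q$, so is
\[
\T_Qf=\sum_{j\in J,\ 2^j\le\ell(Q)}K_j*f .
\]
Since
\begin{equation}\label{eq:size}
|K_j|\lesssim2^{-jn}\chi_{\{|x|<2^j\}},
\end{equation}
the function $\T_Q(f\chi_Q)$ vanishes outside $3Q$. In polar coordinates,
\begin{equation}\label{eq:FT}
\widehat{K_j}(\xi)=\int_{\Sph}\Omega(\theta)\,\Phi\big(2^j(\xi\cdot\theta-a)\big)\,d\sigma(\theta),
\end{equation}
where $\Phi$ is the Fourier transform of $\phi(t)/t$, a Schwartz function on $\R$.

We shall need the estimate
\begin{equation}\label{eq:slab}
\int_{\Sph}|\xi\cdot\theta-a|^{-1/4}\,d\sigma(\theta)\lesssim(|\xi|+|a|)^{-1/4},\qquad\xi\neq0 .
\end{equation}
It is clear if $|a|\ge2|\xi|$, and also if $n=1$, where $a=0$. Otherwise the integral equals
\[
c_n|\xi|^{-1/4}\int_{-1}^1\big|u-a/|\xi|\big|^{-1/4}(1-u^2)^{(n-3)/2}\,du,
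\]
and H\"older's inequality with exponents $3$ and $3/2$ applies.

By \eqref{eq:FT} and \eqref{eq:slab}, $|\widehat{K_j}(\xi)|\lesssim(2^j(|\xi|+|a|))^{-1/4}$. In case (H) we may subtract $\Phi(0)$ in \eqref{eq:FT}, so that also $|\widehat{K_j}(\xi)|\lesssim2^j|\xi|$. In both cases $\sum_{j\in J}|\widehat{K_j}|\lesssim1$. This gives the familiar bound (cf.\ \cite{DR})
\begin{equation}\label{eq:L2}
\|\T f\|_2\lesssim\|f\|_2 .
\end{equation}

\begin{Lemma}\label{Lem:model}
Let $T$ be $T_\Omega$ or $B_{(n-1)/2}$, let $0<\varepsilon<R<\infty$ and let $f\in L^1_{\rm loc}$. There are model operators $\T^1,\T^2$ and functions $f_1,f_2$ with $|f_1|=|f_2|=|f|$ such that
\[
|T_{\varepsilon,R}f|\lesssim C_T\big(|\T^1f_1|+|\T^2f_2|+Mf\big).
\]
\end{Lemma}

\begin{proof}
Let $J=\{j:\varepsilon<2^j\le R\}$. The function $\sum_{j\in J}\phi(2^{-j}t)$ equals $\chi_{(\varepsilon,R)}(t)$ except on $[\varepsilon/4,\varepsilon]\cup[R/4,R]$. The two corresponding annuli contribute at most $c_nC_TMf$, and this settles the case $T=T_\Omega$.

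The kernel of $B_{(n-1)/2}$ is a multiple of $|x|^{1/2-n}J_{n-1/2}(2\pi|x|)$, where $J_{n-1/2}$ is the Bessel function. It is bounded, and for $|x|\ge1$ it equals
\[
c_n|x|^{-n}\cos(2\pi|x|-\pi n/2)+O(|x|^{-n-1});
\]
see \cite[Chapter IV]{SW}. For $n\ge2$ we take $\Omega=1$ and $a=\pm1$, and keep the indices $j\ge0$ of $J$. The additional error has a kernel that is $O((1+|x|)^{-n-1})$, so it too is controlled by $Mf$. For $n=1$ the kernel is $(e^{2\pi ix}-e^{-2\pi ix})/(2\pi ix)$, and we apply the first case, for the Hilbert transform, to $e^{\pm2\pi ix}f(x)$.
\end{proof}

\section{Unweighted estimates}\label{sec:unw}

In this section $\T$ is a model operator, and $L$ runs over a family of disjoint dyadic cubes whose union $E$ has finite measure. To each $L$ is attached a function $b_L$ such that
\begin{equation}\label{eq:atoms}
b_L=0\ \text{outside }L,\qquad\int b_L=0,\qquad\|b_L\|_1\le|L| .
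\end{equation}
Put $B_i=\sum_{\ell(L)=2^i}b_L$. Then
\begin{equation}\label{eq:Gs}
\sum_L(\T-\T_L)b_L=\sum_{s\ge1}G_s,\qquad\text{where }\ G_s=\sum_{j\in J}K_j*B_{j-s}.
\end{equation}
Since $J$ is finite, these series converge absolutely in $L^1\cap L^\infty$.

\begin{Lemma}\label{Lem:L2}
For every $s\ge1$ we have $\|G_s\|_2^2\lesssim2^{-s/8}|E|$.
\end{Lemma}

\begin{proof}
Let $\delta=2^{-s/2}$ and $\rho_j=\delta2^j$, so that the cubes in $B_{j-s}$ have side $\delta\rho_j$. For $e\in\Sph$, let $\gamma\simeq\delta^{n-1}$ be the measure of the cap $\{\theta\in\Sph:|\theta-e|<\delta\}$. Define $K_j^e$ and $G^e$ like $K_j$ and $G_s$, with $\Omega$ replaced by $\gamma^{-1}\Omega\chi_{\{|\theta-e|<\delta\}}$. Then
\[
G_s=\int_{\Sph}G^e\,d\sigma(e).
\]

\emph{Step 1: a single sector.} We show that $\|G^e\|_2^2\lesssim|E|$. The cylinders
\[
Z_j=\{x:\ |x\cdot e|\le2^j,\ \ |x-(x\cdot e)e|\le\rho_j\}
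\]
are convex, symmetric and increasing in $j$, and $|K_j^e|\lesssim|Z_j|^{-1}\chi_{Z_j}$. Hence, for $i\le j$,
\[
\int|K_j^e(x-y)K_i^e(x-z)|\,dx\lesssim|Z_j|^{-1}\chi_{2Z_j}(z-y).
\]
Expanding the square, we obtain
\[
\|G^e\|_2^2\lesssim\sum_j\int|B_{j-s}(y)|\bigg(\frac1{|Z_j|}\int_{y+2Z_j}\sum_{i\le j}|B_{i-s}(z)|\,dz\bigg)dy .
\]
The cubes in the inner sum have side at most $\rho_j$, so those meeting $y+2Z_j$ lie in $y+(2+\sqrt n)Z_j$. They are disjoint and $\|b_L\|_1\le|L|$. Thus the expression in parentheses is $\lesssim1$, and the claim follows.

\emph{Step 2: few sectors matter at each frequency.} For $\xi\ne0$ let
\[
N_\xi=\{e\in\Sph:\ |\xi\cdot e-a|\le2\delta|\xi|\}.
\]
By \eqref{eq:slab} and Chebyshev's inequality, $\sigma(N_\xi)\lesssim\delta^{1/4}$. If $e\notin N_\xi$, then $|\xi\cdot\theta-a|\ge\delta|\xi|$ on the whole cap around $e$, and \eqref{eq:FT} gives $|\widehat{K_j^e}(\xi)|\lesssim(1+\rho_j|\xi|)^{-n-2}$. Using the Cauchy--Schwarz inequality on $N_\xi$ and this bound on its complement, we get
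\[
|\widehat{G_s}(\xi)|\lesssim\delta^{1/8}\Big(\int_{\Sph}|\widehat{G^e}(\xi)|^2\,d\sigma(e)\Big)^{1/2}+H(\xi),
\]
where
\[
H(\xi)=\sum_{j\in J}(1+\rho_j|\xi|)^{-n-2}\,|\widehat{B_{j-s}}(\xi)| .
\]
By Plancherel's theorem and Step 1,
\begin{equation}\label{eq:split}
\|G_s\|_2^2\lesssim\delta^{1/4}|E|+\|H\|_2^2 .
\end{equation}

\emph{Step 3: the remainder.} Let $y_L$ be the center of $L$. Since $b_L$ has mean zero,
\[
\widehat{b_L}(\xi)=\int_Lb_L(y)\big(e^{-2\pi iy\cdot\xi}-e^{-2\pi iy_L\cdot\xi}\big)\,dy=-2\pi i\,\xi\cdot\widehat{\mu_L}(\xi),
\]
where $\mu_L$ is the image of the vector measure $(y-y_L)b_L(y)\,dy\,dt$ on $L\times[0,1]$ under the map $(y,t)\mapsto y_L+t(y-y_L)$. The measure $\mu_L$ lives on $L$ and has total variation $\lesssim\ell(L)|L|$. Put $\nu_j=\rho_j^{-1}\sum_{\ell(L)=2^{j-s}}\mu_L$. Then
\[
|\widehat{B_{j-s}}(\xi)|\lesssim\rho_j|\xi|\,|\widehat{\nu_j}(\xi)|,
\qquad\text{and}\qquad
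|\nu_j|(L)\lesssim\delta|L|\ \text{ if }\ell(L)=2^{j-s}.
\]
The numbers $\rho_j|\xi|(1+\rho_j|\xi|)^{-2}$ are square summable in $j$, uniformly in $\xi$ and $\delta$. By the Cauchy--Schwarz inequality,
\[
H(\xi)^2\lesssim\sum_j(1+\rho_j|\xi|)^{-2n}|\widehat{\nu_j}(\xi)|^2\le\sum_j\widehat{P_j}(\xi)\,|\widehat{\nu_j}(\xi)|^2,
\]
where
\[
P_j(x)=(\pi/\rho_j)^n\,e^{-2\pi(|x_1|+\dots+|x_n|)/\rho_j},\qquad
\widehat{P_j}(\xi)=\prod_{m=1}^n(1+\rho_j^2\xi_m^2)^{-1}.
\]
The function $P_j$ has integral $1$ and varies by a bounded factor on any cube of side at most $\rho_j$. Therefore $P_j*|\nu_j|\lesssim\delta$ everywhere, and by Fourier inversion
\[
\int\widehat{P_j}\,|\widehat{\nu_j}|^2\,d\xi\le\int P_j*|\nu_j|\;d|\nu_j|\lesssim\delta^2\sum_{\ell(L)=2^{j-s}}|L| .
\]
Summing in $j$ gives $\|H\|_2^2\lesssim\delta^2|E|$, and the lemma follows from \eqref{eq:split}.
\end{proof}

\begin{Proposition}\label{Prop:Lq}
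Every model operator $\T$ has the following properties.
\begin{itemize}
\item[a)] Under \eqref{eq:atoms}, $\big\|\sum_L(\T-\T_L)b_L\big\|_q\lesssim q^2|E|^{1/q}$ for $2\le q<\infty$.
\item[b)] $\|\T f\|_{L^{1,\infty}}\lesssim\|f\|_1$, and $\|\T f\|_q\lesssim q\|f\|_q$ for $3\le q<\infty$.
\end{itemize}
\end{Proposition}

\begin{proof}
a) We use the duality argument of \cite{FS}. For $h\ge0$ and $q\ge2$, \eqref{eq:size} and the maximal theorem give
\[
\int|G_s|\,h\lesssim\sum_L\|b_L\|_1\inf_LMh\le\int_EMh\lesssim q\,|E|^{1/q}\|h\|_{q'} .
\]
So $\|G_s\|_q\lesssim q|E|^{1/q}$ for all $q\ge2$. By H\"older's inequality with $\vartheta=1/(q-1)$ and Lemma \ref{Lem:L2},
\[
\|G_s\|_q\le\|G_s\|_2^{\vartheta}\,\|G_s\|_{2q}^{1-\vartheta}\lesssim q\,2^{-s/(16q)}|E|^{1/q}.
\]
Now sum over $s$ in \eqref{eq:Gs}.

b) Let $f=g+\sum_Lb_L$ be the Calder\'on--Zygmund decomposition at height $\lambda$. Thus $\|g\|_2^2\lesssim\lambda\|f\|_1$, $|E|\le\|f\|_1/\lambda$, and the functions $b_L/(2^{n+1}\lambda)$ satisfy \eqref{eq:atoms}. Outside $\bigcup_L3L$ we have
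\[
\T f=\T g+\sum_L(\T-\T_L)b_L .
\]
By \eqref{eq:L2} and part a), the square of the $L^2$ norm of the right-hand side is $\lesssim\lambda\|f\|_1$. Chebyshev's inequality gives the weak type bound. Marcinkiewicz interpolation with \eqref{eq:L2} then shows that $\|\T\|_{L^{q'}\to L^{q'}}\lesssim q$ for $1<q'\le3/2$. We apply this to the transpose of $\T$.
\end{proof}

\section{Proof of Theorem \ref{Thm:CF}}\label{sec:main}

The theorem follows from the next proposition and Fatou's lemma. Indeed, Lemma \ref{Lem:RH} allows us to take $D=2$ and $r'\lesssim[w]_{A_\infty}$.

\begin{Proposition}\label{Prop:RH}
Let $1<r\le\infty$ and $D\ge1$, and let $w$ be a weight such that $\langle w\rangle_{r,Q}\le D\langle w\rangle_Q$ for all cubes $Q$. Let $T$ be $T_\Omega$ or $B_{(n-1)/2}$. Then, for $0<p<\infty$, $0<\varepsilon<R<\infty$ and $f\in L^1_{\rm loc}$,
\[
\|T_{\varepsilon,R}f\|_{L^p(w)}\le c_{n,p}\,C_T\,(r')^2D^{1/(2p)}\,\|Mf\|_{L^p(w)},
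\]
with $c_{n,p}=c_np^2$ when $p\ge1$.
\end{Proposition}

\begin{proof}
By Lemma \ref{Lem:model} it is enough to consider a model operator $\T$. Its kernel is bounded and compactly supported. So, by truncating $f$ and using Fatou's lemma, we may assume that $f$ is bounded, compactly supported and nonzero.

\emph{Step 1: a telescoping sum.} The sets $O_k=\{Mf>2^k\}$, $k\in\mathbb Z$, are open and bounded. Let $\W_k$ be the family of maximal dyadic cubes $Q$ such that $5Q\subset O_k$. These Whitney cubes partition $O_k$, and each cube of $\W_{k+1}$ lies in a cube of $\W_k$. Moreover,
\begin{equation}\label{eq:Wh}
\langle|f|\rangle_Q\le10^n2^k\quad(Q\in\W_k),\qquad\qquad
\sum_{Q\in\W_k}\chi_{3Q}\le N\chi_{O_k},
\end{equation}
with $N=4\cdot3^n$. Indeed, the fivefold dilate of the parent of $Q$ meets the complement of $O_k$, which gives the first bound. It also shows that the $\ell^\infty$ distance from any $x\in3Q$ to that complement lies between $\ell(Q)$ and $10\ell(Q)$. For a given $x$ this leaves at most four values of $\ell(Q)$, which gives the second bound.

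Put $U_k=\sum_{Q\in\W_k}\T_Q(f\chi_Q)$. For large $k$ the set $O_k$ is empty, so $U_k=0$. For sufficiently negative $k$, every cube of $\W_k$ meeting the support of $f$ has side at least $2^{\max J}$, so $U_k=\T f$. Hence we have a finite sum
\[
\T f=\sum_kF_k,\qquad F_k=U_k-U_{k+1}=\sum_{Q\in\W_k}F_{k,Q},
\]
where
\[
F_{k,Q}=\T_Q(f\chi_Q)-\sum_{L\in\W_{k+1},\ L\subset Q}\T_L(f\chi_L).
\]
Note that $F_{k,Q}$ vanishes outside $3Q$, and so $F_k$ vanishes outside $O_k$.

\emph{Step 2: the local estimate.} We claim that
\begin{equation}\label{eq:local}
\|F_{k,Q}\|_q\lesssim q^2\,2^k|Q|^{1/q},\qquad3\le q<\infty .
\end{equation}
With $L$ ranging over the cubes in the last sum, write $f\chi_Q=g+\sum_Lb_L$, where $b_L=(f-\langle f\rangle_L)\chi_L$. Then
\[
F_{k,Q}=\T_Qg-\sum_L\T_L(g\chi_L)+\sum_L(\T_Q-\T_L)b_L .
\]
By \eqref{eq:Wh}, and since $|f|\le2^{k+1}$ a.e.\ outside $O_{k+1}$, we have $|g|\lesssim2^k\chi_Q$ and $\|b_L\|_1\lesssim2^k|L|$. Proposition \ref{Prop:Lq} b) bounds the $L^q$ norm of the first term by $c_nq2^k|Q|^{1/q}$. It does the same for the second term, because the cubes $3L$ have overlap at most $N$:
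\[
\Big\|\sum_L\T_L(g\chi_L)\Big\|_q\le N\Big(\sum_L\|\T_L(g\chi_L)\|_q^q\Big)^{1/q}\lesssim q\|g\|_q .
\]
The third term is estimated by Proposition \ref{Prop:Lq} a), applied to the model operator $\T_Q$. This proves \eqref{eq:local}.

\emph{Step 3: the weight.} Take $q=3(1+p)r'$, so that $q\ge3$ and $q\ge2pr'$. By H\"older's inequality, the hypothesis on $w$ and \eqref{eq:local},
\[
\int|F_{k,Q}|^{2p}w\le|3Q|\,\langle F_{k,Q}\rangle_{q,3Q}^{2p}\,\langle w\rangle_{r,3Q}\le(c_nq^22^k)^{2p}D\,w(3Q).
\]
Summing over $Q\in\W_k$ with the help of \eqref{eq:Wh}, we get
\begin{equation}\label{eq:level}
\int|F_k|^{2p}w\le(c_nq^22^k)^{2p}ND\,w(O_k).
\end{equation}
Now $F_k(x)=0$ unless $2^k<Mf(x)$, and $\sum_{2^k<t}2^{k/2}\le4t^{1/2}$. Therefore
\[
|\T f|\le4(Mf)^{1/2}\sup_k2^{-k/2}|F_k| .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:level},
\begin{align*}
\int|\T f|^pw&\le4^p\Big(\int(Mf)^pw\Big)^{1/2}\Big(\sum_k2^{-kp}\int|F_k|^{2p}w\Big)^{1/2}\\
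&\le(c_nq^2)^p\Big(\int(Mf)^pw\Big)^{1/2}\Big(ND\sum_k2^{kp}w(O_k)\Big)^{1/2}.
\end{align*}
Finally, $\sum_k2^{kp}\chi_{O_k}\le(1-2^{-p})^{-1}(Mf)^p$, and so
\[
\|\T f\|_{L^p(w)}\le c_n(1+p)^2(r')^2\Big(\frac{ND}{1-2^{-p}}\Big)^{1/(2p)}\|Mf\|_{L^p(w)} .\qedhere
\]
\end{proof}

\section{Proof of Corollary \ref{Cor:two}}\label{sec:two}

For a Young function $A$ with complementary function $\bar A$, let
\[
M_Au(x)=\sup_{Q\ni x}\ \inf\big\{\lambda>0:\langle A(|u|/\lambda)\rangle_Q\le1\big\},
\]
and let $A_p(t)=A(t^{1/p})$. Put $u=w^{1/p}$ and $V=M_Au$, so that $M_{A_p}w=V^p$. We use two standard facts (see \cite{CMP,HP2}). They are the generalized H\"older inequality and the Coifman--Rochberg theorem for $M_A$:
\[
M(gu)\le2\,V\,M_{\bar A}g,\qquad\qquad\langle V^{1/2}\rangle_Q\le c_n\inf_QV^{1/2}.
\]
We may assume that $0<V<\infty$ a.e., since otherwise either $w=0$ or $V\equiv\infty$.

By Jensen's inequality,
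\[
\langle V^{-p'}\rangle_Q\ge\langle V^{1/2}\rangle_Q^{-2p'}\ge c_n^{-2p'}\sup_QV^{-p'} .
\]
Thus Proposition \ref{Prop:RH} applies to the weight $V^{-p'}$ and the exponent $p'$, with $r=\infty$ and $D^{1/(2p')}=c_n$. The transpose $T^t$ is an operator of the same kind as $T$. Hence, for bounded and compactly supported $g$,
\begin{align*}
\Big|\int(T_{\varepsilon,R}f)\,gu\Big|&\le\|fV\|_p\,\big\|V^{-1}T^t_{\varepsilon,R}(gu)\big\|_{p'}\\
&\lesssim C_T(p')^2\|fV\|_p\,\big\|V^{-1}M(gu)\big\|_{p'}
\lesssim C_T(p')^2\|fV\|_p\,\|M_{\bar A}g\|_{p'} .
\end{align*}
Taking the supremum over $\|g\|_{p'}=1$ and using Fatou's lemma completes the proof.\qed

\end{document}
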